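\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ft}{\widehat}
\newcommand{\s}{\sigma}
\newcommand{\ld}{\lambda}

\begin{document}

\title[Focusing log-correlated Gibbs measures]
{An elementary proof of non-normalizability for focusing log-correlated Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G15, 81T08, 35Q55, 41A17}
\keywords{Gibbs measure; log-correlated Gaussian field; non-normalizability;
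Bernstein's inequality}

\begin{abstract}
We consider the focusing quartic Gibbs measure over the log-correlated Gaussian
field on the $d$-dimensional torus. Oh, Seong, and Tolomeo showed that this
measure is not normalizable for any Wick-ordered $L^2$-cutoff, and they found the
sharp divergence rate of its truncated partition function. We give a short proof
of their theorem which uses no stochastic calculus. The rate comes from the
Gaussian measure of one small ball in a finite-dimensional space. The frequency
truncation is then removed by symmetry and Jensen's inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Log-correlated Gibbs measures}

Let $d\ge1$ and $\ld>0$. This note concerns the focusing Gibbs measure on
$\T^d=(\R/2\pi\Z)^d$ with the formal expression\footnote{On both $\T^d$ and
$\R^d$, integrals in the space variable are taken against $(2\pi)^{-d}$ times
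Lebesgue measure. Thus $\T^d$ has mass one. On $\R^d$ we set
$\ft F(\xi)=\int F(x)e^{-ix\cdot\xi}dx$, so that
$\|F\|_{L^2(\R^d)}^2=\int|\ft F|^2d\xi$, where $d\xi$ is Lebesgue measure.}
\[
d\rho(u)=Z^{-1}\exp\bigg(\frac\ld4\int_{\T^d}u^4\,dx\bigg)d\mu(u).
\]
The base measure $\mu$ is the log-correlated Gaussian field, that is, the law of
\[
u=\sum_{n\in\Z^d}\frac{g_n}{\jb n^{d/2}}\,e_n,
\qquad e_n(x)=e^{in\cdot x},\quad \jb n=(1+|n|^2)^{1/2}.
\]
Here $g_0$ is a standard real Gaussian, the other $g_n$ are standard complex
Gaussians ($\E|g_n|^2=1$), and the family is independent apart from the relations
$g_{-n}=\overline{g_n}$. For $d=2$, $\rho$ is the focusing $\Phi^4_2$-measure. We
refer to \cite[Subsection 1.2]{OST} for the associated dynamical problems.

Since $u$ is almost surely not a function, its powers must be renormalized. Let
$u_N$ be the part of the series with $|n|\le N$. At each point, $u_N$ has variance
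\[
\s_N=\sum_{|n|\le N}\jb n^{-d}\asymp\log N\qquad(N\ge2).
\]
Define the Hermite polynomials $H_j(x;\s)$ by
\begin{equation}\label{gen}
e^{tx-\frac12\s t^2}=\sum_{j\ge0}\frac{t^j}{j!}H_j(x;\s).
\end{equation}
In particular, $H_2=x^2-\s$ and $H_4=x^4-6\s x^2+3\s^2$. The Wick-ordered mass and
potential energy are
\begin{equation}\label{QR}
\begin{split}
Q_N&=\int_{\T^d}H_2(u_N;\s_N)\,dx=\|u_N\|_{L^2}^2-\s_N,\\
R_N&=\frac\ld4\int_{\T^d}H_4(u_N;\s_N)\,dx
=\frac\ld4\Big(\|u_N\|_{L^4}^4-6\s_NQ_N-3\s_N^2\Big).
\end{split}
\end{equation}
They converge in $L^2(\mu)$ to limits $Q$ and $R$; Lemma \ref{LEM:wick} recalls
the proof. Given a cutoff size $K>0$, the partition functions are
\[
Z_{K,N}=\E_\mu\big[\ind_{\{|Q_N|\le K\}}e^{R_N}\big]
\qquad\text{and}\qquad
Z_K=\E_\mu\big[\ind_{\{|Q|\le K\}}e^{R}\big].
\]

\subsection{Non-normalizability of the focusing Gibbs measure}

Let $P$ be the Fourier projection onto $\{|\xi|\le1\}$ in $\R^d$, and let
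$C_B\in(0,\infty)$ be the best constant in Bernstein's inequality
\begin{equation}\label{bern}
\|PF\|_{L^4(\R^d)}^4\le C_B\|F\|_{L^2(\R^d)}^4 .
\end{equation}
Our aim is a new proof of the following result, which is the main theorem of Oh,
Seong, and Tolomeo \cite[Theorem 1.4]{OST}.

\begin{theorem}\label{THM}
For every $d\ge1$, $\ld>0$, and $K>0$, we have
\begin{equation}\label{rate}
\log Z_{K,N}=\frac\ld4C_BN^d\s_N^2\,(1+o(1))\asymp N^d(\log N)^2
\end{equation}
as $N\to\infty$, and hence $\sup_NZ_{K,N}=\infty$. Furthermore,
\begin{equation}\label{inf}
Z_K=\infty,
\end{equation}
so that $\ind_{\{|Q|\le K\}}e^Rd\mu$ cannot be normalized to a probability measure.
\end{theorem}

For $d=2$, non-normalizability goes back to Brydges and Slade \cite{BS}, who used
another regularization and a variant of the spherical model. The proof in
\cite{OST} follows the variational method of Barashkov and Gubinelli \cite{BG}. In
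the Bou\'e--Dupuis formula, it uses a drift which cancels the low frequencies of the
field and replaces them with a concentrated profile. The drift is built from a
system of stochastic differential equations, and the resulting errors are
controlled by pathwise bounds on Wick powers and the fractional Leibniz rule.
Passing to \eqref{inf} also requires that the law of $Q$ have no atoms. The later
works on this and neighboring models that we know of \cite{Nag,GLLOW,GOTT,GW} use
the same variational scheme.

None of these tools is needed below. The proof rests on two observations.

\smallskip
\begin{itemize}
\item[(i)] The field $u_N$ has only $O(N^d)$ coordinates. Confining it to an
$L^2$-ball of radius $1/N$ around a profile of mass $\s_N$ therefore has
probability at least $e^{-CN^d\log N}$. The cutoff holds on the whole ball, and for
the best profile the potential energy is of the larger order $N^d(\log N)^2$. This
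gives \eqref{rate}.

\smallskip
\item[(ii)] The truncated Gibbs measure is invariant under translations and under
$u\mapsto-u$. Averaging against it reduces the interaction between low and high
frequencies to a single bounded term. Jensen's inequality then gives
$Z_K\ge cZ_{K/2,N}$, so that \eqref{inf} follows from \eqref{rate}.
\end{itemize}

\begin{remark}
Several ideas are borrowed. Producing divergence from a concentrated profile goes
back to Lebowitz, Rose, and Speer \cite{LRS}. The use of a Bernstein extremizer of
mass $\s_N$ as the profile, and the upper bound in \eqref{rate}, come from
\cite{OST}. Observation (i) is an instance of Laplace's method; see \cite{CK} for a
finite-dimensional free energy computation in an unrenormalized lattice model.
Without the $L^2$-cutoff, the inequality in (ii) would be the familiar consequence
of Jensen's inequality and the martingale property of $R_N$. What we add is the
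remark that the crude bound in (i) already yields the sharp constant, and the
symmetry argument which accommodates the cutoff in (ii).
\end{remark}

\section{Preliminary lemmas}

\subsection{A deterministic estimate}

Let $E_N$ be the space of real trigonometric polynomials on $\T^d$ with frequencies
in $\{|n|\le N\}$, equipped with the $L^2$-norm. Set
\begin{equation}\label{CN}
C_N=\max\big\{\|f\|_{L^4}^4:\ f\in E_N,\ \|f\|_{L^2}=1\big\},
\end{equation}
and fix a maximizer $f_N$, which exists by compactness.

The two halves of the next lemma are known. The upper bound is
\cite[Lemma 2.2]{OST}; for the lower bound, see \cite[Lemma 3.3]{OST} and
\cite[Theorem 1.2]{Gan}. We prove both. For the upper bound, we shorten the
localization argument of \cite{OST} by using a band-limited partition of unity and
averaging over translations, in the spirit of de Leeuw's transference \cite{dL}.

\begin{lemma}\label{LEM:bern}
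We have $N^{-d}C_N\to C_B$ as $N\to\infty$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} Fix $\eta\ge0$ with $\int_{\R^d}\eta\,dx=1$ and $\ft\eta$
supported in the unit ball. (Take $\eta=|\psi|^2$, where $\ft\psi$ is a normalized
bump on $\{|\xi|\le\frac12\}$.) For $L>0$, put
$\varphi_L=\ind_{[-\pi,\pi)^d}*L^d\eta(L\,\cdot)$. Then
\[
\varphi_L\ge0,\qquad\sum_{m\in\Z^d}\varphi_L(x+2\pi m)=1,\qquad
\lim_{L\to\infty}\|\varphi_L\|_{L^4(\R^d)}=1 .
\]
For $y\in\T^d$, let $F_y(x)=\varphi_L(x)f_N(x+y)$. Since
$\sum_m\varphi_L^2(x+2\pi m)\le1$, we have $\|F_y\|_{L^2(\R^d)}\le\|f_N\|_{L^2}=1$.
Also, $\ft F_y$ is supported in $\{|\xi|\le N+L\}$. Fubini's theorem and the
rescaled form of \eqref{bern} therefore give
\[
\|\varphi_L\|_{L^4(\R^d)}^4\,C_N=\int_{\T^d}\|F_y\|_{L^4(\R^d)}^4\,dy\le C_B(N+L)^d .
\]
Divide by $N^d$, and let $N\to\infty$ and then $L\to\infty$.

\smallskip
\emph{Lower bound.} By density, $C_B$ is the supremum of
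$\|F\|_{L^4}^4/\|F\|_{L^2}^4$ over $F\ne0$ with $\ft F\in C_c^\infty(\{|\xi|<1\})$.
It suffices to consider real $F$, because
\begin{equation}\label{real}
\|F\|_{L^4}^2\le\|\operatorname{Re}F\|_{L^4}^2+\|\operatorname{Im}F\|_{L^4}^2,
\qquad
\|F\|_{L^2}^2=\|\operatorname{Re}F\|_{L^2}^2+\|\operatorname{Im}F\|_{L^2}^2 .
\end{equation}
For such $F$, the polynomial $f=\sum_n\ft F(n/N)e_n$ lies in $E_N$. By the
convergence of Riemann sums,
\begin{align*}
N^{-d}\|f\|_{L^2}^2&=N^{-d}\sum_n|\ft F(n/N)|^2\longrightarrow\|F\|_{L^2(\R^d)}^2,\\
N^{-3d}\|f\|_{L^4}^4&=N^{-3d}\sum_{n_1+\dots+n_4=0}\ \prod_{j=1}^4\ft F(n_j/N)
\longrightarrow\|F\|_{L^4(\R^d)}^4 .
\end{align*}
Hence $\liminf_N N^{-d}C_N\ge\|F\|_{L^4}^4/\|F\|_{L^2}^4$, and we take the supremum
over $F$.
\end{proof}

\subsection{Wick powers}

The facts in this subsection are standard; see, for instance, \cite{Simon}.
Comparing coefficients in products of the generating function \eqref{gen}, we get
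\begin{align}
H_4(a+b;\s+\tau)&=\sum_{j=0}^4\binom4jH_j(a;\s)H_{4-j}(b;\tau),\label{add}\\
\E\big[H_j(X;\E X^2)\,H_j(Y;\E Y^2)\big]&=j!\,\big(\E[XY]\big)^j,\label{orth}
\end{align}
where $(X,Y)$ is a centered Gaussian vector. For a finite set $S=-S\subset\Z^d$,
let $u_S$ be the part of $u$ with frequencies in $S$, and put
\[
\s_S=\sum_{n\in S}\jb n^{-d},\qquad W_j(S)=\int_{\T^d}H_j(u_S;\s_S)\,dx .
\]

\begin{lemma}\label{LEM:wick}
For $j=2,4$, we have $\|W_j(S)\|_{L^2(\mu)}\le\kappa$, where $\kappa$ depends only
on $d$. Moreover, $Q_N$ and $R_N$ converge in $L^2(\mu)$.
\end{lemma}

\begin{proof}
Let $G_S=\sum_{n\in S}\jb n^{-d}e_n$. If $S\subset T$, then
$\E_\mu[u_S(x)u_T(y)]=G_S(x-y)$. By \eqref{orth} and the Hausdorff--Young
inequality,
\[
\E_\mu\big[W_j(S)W_j(T)\big]=j!\int_{\T^d}G_S^j\,dx\le j!\,\|G_S\|_{L^4}^j
\le j!\,\big\|\jb n^{-d}\big\|_{\ell^{4/3}(\Z^d)}^j<\infty .
\]
Taking $T=S$ proves the bound. Since the integral does not depend on $T$, we also have
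\[
\|W_j(T)-W_j(S)\|_{L^2(\mu)}^2=\|W_j(T)\|_{L^2(\mu)}^2-\|W_j(S)\|_{L^2(\mu)}^2 .
\]
Along $S=\{|n|\le N\}$, the norms thus increase to a finite limit, and the sequence
is Cauchy.
\end{proof}

\section{Non-normalizability with the quartic interaction}

In this section, constants and the meaning of ``large $N$'' may depend on $d$,
$\ld$, and $K$.

\subsection{Proof of Theorem \ref{THM}}

The next two lemmas make observations (i) and (ii) precise. They are proved in
Subsection \ref{SUBSEC:lem}.

\begin{lemma}\label{LEM:ball}
For every $K>0$ and all large $N$,
\[
\log Z_{K,N}=\frac\ld4C_N\s_N^2+O(N^d\log N).
\]
\end{lemma}

\begin{lemma}\label{LEM:jensen}
For every $K>0$, there is $c>0$ such that $Z_K\ge cZ_{K/2,N}$ for all large $N$.
\end{lemma}

Since $\s_N\asymp\log N$, Lemmas \ref{LEM:bern} and \ref{LEM:ball} give
\eqref{rate} for every $K>0$. In particular, $Z_{K/2,N}\to\infty$, and
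Lemma \ref{LEM:jensen} gives \eqref{inf}. This proves Theorem \ref{THM}.

\subsection{Proofs of the two lemmas}\label{SUBSEC:lem}

\begin{proof}[Proof of Lemma \ref{LEM:ball}]
Recall from Lemma \ref{LEM:bern} that $C_N=O(N^d)$. On $\{|Q_N|\le K\}$, we have
by \eqref{QR}
\begin{equation}\label{R4}
R_N=\frac\ld4\|u_N\|_{L^4}^4+O(\s_N^2).
\end{equation}
On the same event, \eqref{CN} gives
$\|u_N\|_{L^4}^4\le C_N(\s_N+K)^2=C_N\s_N^2+O(N^d\log N)$. This proves the upper
bound.

For the lower bound, consider the ball
\[
B=\big\{f\in E_N:\ \|f-\sqrt{\s_N}\,f_N\|_{L^2}\le N^{-1}\big\}.
\]
If $u_N\in B$ and $N$ is large, the triangle inequality and \eqref{CN} give
\[
|Q_N|\le2\sqrt{\s_N}\,N^{-1}+N^{-2}\le K,
\qquad
\|u_N\|_{L^4}\ge C_N^{1/4}\big(\sqrt{\s_N}-N^{-1}\big).
\]
Together with \eqref{R4}, this shows that
\begin{equation}\label{low}
\log Z_{K,N}\ge\frac\ld4C_N\s_N^2-O(N^d\log N)+\log\mu(u_N\in B).
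\end{equation}

To estimate the last term, let $D=\dim E_N\le(2N+1)^d$. In the orthonormal basis of
$E_N$ formed by $1$, $\sqrt2\cos(n\cdot x)$, and $\sqrt2\sin(n\cdot x)$, the
coordinates of $u_N$ are independent centered Gaussians with variances in
$[\jb N^{-d},1]$. The density of $u_N$ at $f\in E_N$ is therefore at least
\[
(2\pi)^{-D/2}\exp\Big(-\tfrac12\jb N^d\|f\|_{L^2}^2\Big).
\]
The ball $B$ contains a cube of side $(N\sqrt D)^{-1}$, and
$\|f\|_{L^2}^2\le\s_N+K$ on $B$. Hence
\[
\log\mu(u_N\in B)\ge-D\log\big(N\sqrt{2\pi D}\big)-\tfrac12\jb N^d(\s_N+K)
\ge-CN^d\log N .
\]
Inserting this into \eqref{low} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LEM:jensen}]
Let $A=\{|Q-Q_N|\le K/2\}$. Since
$Q-Q_N=\sum_{|n|>N}\jb n^{-d}(|g_n|^2-1)$, the event $A$ depends only on $u-u_N$,
which is independent of $u_N$. Take $N$ so large that $\mu(A)\ge\frac12$ and
$Z_{K/2,N}>0$, as Lemmas \ref{LEM:wick} and \ref{LEM:ball} allow. Then
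\[
d\nu=\frac{\ind_{\{|Q_N|\le K/2\}}\,e^{R_N}}{Z_{K/2,N}}\cdot
\frac{\ind_A}{\mu(A)}\,d\mu
\]
is a probability measure, under which $u_N$ and $u-u_N$ are still independent. Its
density is bounded for fixed $N$, so $R_M\to R$ in $L^1(\nu)$ as $M\to\infty$.
Since $|Q|\le K$ holds $\nu$-almost surely, Jensen's inequality gives
\begin{equation}\label{jensen}
Z_K\ge\mu(A)\,Z_{K/2,N}\,\E_\nu\big[e^{R-R_N}\big]
\ge\frac12Z_{K/2,N}\exp\Big(\lim_{M\to\infty}\E_\nu[R_M-R_N]\Big).
\end{equation}
It remains to bound $\E_\nu[R_M-R_N]$ uniformly in $M>N$ and in large $N$.

The measure $\mu$ and the functions $Q_N$ and $R_N$ are invariant under translations
and under $u\mapsto-u$. Hence so is the law of $u_N$ under $\nu$. It follows that
$m_j=\E_\nu[H_j(u_N(x);\s_N)]$ does not depend on $x$, and that
\[
m_0=1,\qquad m_1=m_3=0,\qquad|m_2|=|\E_\nu Q_N|\le K/2 .
\]
Write $u_M=u_N+u_S$ with $S=\{N<|n|\le M\}$, and expand $R_M$ by \eqref{add}. The
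term $j=4$ is $R_N$. Since $u_N$ and $u_S$ are independent under $\nu$, we obtain
\begin{equation}\label{mean}
\E_\nu[R_M-R_N]=\frac\ld4\sum_{j=0}^3\binom4jm_j\,\E_\nu W_{4-j}(S)
=\frac\ld4\Big(\E_\nu W_4(S)+6m_2\,\E_\nu W_2(S)\Big).
\end{equation}
For $j=2,4$, the variable $W_j(S)$ depends only on $u-u_N$, so
Lemma \ref{LEM:wick} gives
\[
|\E_\nu W_j(S)|=\mu(A)^{-1}\big|\E_\mu[\ind_AW_j(S)]\big|\le2\kappa .
\]
Thus $|\E_\nu[R_M-R_N]|\le\frac12\ld\kappa(1+3K)$, and \eqref{jensen} proves the
lemma.
\end{proof}

\begin{remark}
The proof also covers the complex-valued field. There all the $g_n$ are independent
standard complex Gaussians, and the Wick powers are
$:\!|u_N|^2\!:\,=|u_N|^2-\s_N$ and
$:\!|u_N|^4\!:\,=|u_N|^4-4\s_N|u_N|^2+2\s_N^2$. By \eqref{real}, $C_N$ is
unchanged when $E_N$ is complexified. In Lemma \ref{LEM:ball}, the dimension is
doubled and the variances are halved. The identities \eqref{add} and \eqref{orth}
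are replaced by
\begin{align*}
:\!|a+b|^4\!:\ &=\sum_{j,k=0}^2\binom2j\binom2k
:\!a^j\bar a^k\!:\ :\!b^{2-j}\bar b^{2-k}\!:\,,\\
\E\big[:\!|X|^{2j}\!:\ :\!|Y|^{2j}\!:\big]&=(j!)^2\,\big|\E[X\overline Y]\big|^{2j}.
\end{align*}
In Lemma \ref{LEM:jensen}, the invariance under $u\mapsto e^{i\theta}u$ removes the
terms with $j\ne k$, and \eqref{mean} holds with $4$ in place of $6$.
\end{remark}

\end{document}
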